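\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\Ks}{\mathcal{K}_\Omega^*}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Plasmonic resonances of algebraic domains and of two disks
by factoring a chord}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ammari, Putinar, Ruiz, Yu and Zhang showed that plasmonic resonances
identify the members of a family of nearly circular algebraic domains,
as well as the gap between two disks. We give one elementary proof of
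both results. It consists in factoring the difference of two boundary
points and expanding $\log(1-Q)$ for the only factor that matters.
No transmission problem is solved, and no jump relation or Faber
polynomial is used. The operator coupling the two disks turns out to
be minus the operator of an ellipse.
\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification: 35R30, 35C20.}

\section{Introduction and main results}

In the quasi-static regime, the resonances of a metallic nanoparticle
are eigenvalues of a boundary integral operator. Recovering the particle
from them is thus an inverse spectral problem. This note concerns the
two cases solved in \cite{APRYZ}.

Let $\Omega\subset\mathbb{R}^2=\mathbb{C}$ be a bounded open set with
smooth boundary and outward normal $\nu$. Its Neumann--Poincar\'e
operator is
$$
\Ks[\varphi](x)=\frac1{2\pi}\int_{\p\Omega}
\frac{\la x-y,\nu_x\ra}{|x-y|^2}\,\varphi(y)\,d\sigma(y).
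$$
We let it act on the space $L^2_0(\p\Omega)$ of densities with mean zero
on each boundary component. An eigenvalue is a \emph{plasmonic resonance}
if one of its eigenfunctions is not orthogonal in $L^2(\p\Omega)$ to
$x_1$ or to $x_2$. Resonances are observed as poles of the polarization
tensor.

We prove the two main results of \cite{APRYZ}:

\smallskip
(i) As $\delta\to0$, the domain bounded by
$e^{\rho_0}(e^{it}+\delta e^{-imt})$ has just two resonances of
non-negligible strength, and the poles of its first two polarization
tensors determine $m$ and $|\delta|$
(Theorems \ref{thm:eig} and \ref{thm:pt}, Corollary \ref{cor:class}).

\smallskip
(ii) Two disjoint disks of equal radius have an explicit infinite
sequence of resonances, the first of which gives their distance
(Theorem \ref{thm:disks}, Proposition \ref{prop:disks},
formula \eqref{gap}).

\smallskip
In \cite{APRYZ}, each result comes from solving a transmission problem,
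by a polynomial ansatz for (i) and by separation of variables for (ii),
and then applying the jump relations. More systematic methods are now
available. Jung and Lim \cite{JL} used Faber polynomials to represent
$\Ks$ by the Grunsky matrix, whose link with this spectrum goes back to
Schiffer \cite{S57,S81}. Ji and Kang \cite{JK1} shortened their proof by
means of the Cauchy integral and its jump. Choi, Kim and Lim expressed
polarization tensors through the same matrix; see \cite[Section 3]{CKL}.
Ammari and Colbrook \cite{AC} expand this matrix near the disk, starting
from the divided difference \eqref{chord} below, and recover shapes from
eigenvalues in much larger families, including single-mode ones. For two
disks, Ji and Kang \cite{JK2}, following Bonnetier and Triki \cite{BT},
transplant the layer potentials of concentric circles by a M\"obius map.

Our simplification is to stay on the boundary. The kernel of $\Ks$ is
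the derivative of the angle of a chord, a classical fact
(see \cite{Gaier}), so it is additive over the factors of the chord. In
both geometries a single factor survives, and its logarithmic series
\emph{is} the matrix of the operator. This replaces the potential theory
in all the arguments above and treats (i) and (ii) together. The matrix
itself and formula \eqref{exact} are special cases of those in
\cite{JL} and \cite{CKL}, and the cancellation of factors depending on
one variable also underlies \cite[Lemma 3.2]{JK2}. We quote only the
spectral theorem and Weyl's inequality for compact self-adjoint
operators.

Section \ref{sec:alg} contains the lemma on chords and the proof of (i).
Section \ref{sec:disks} derives (ii) from the same lemma. Statement
numbers from \cite{APRYZ} refer to its arXiv version.

\section{Plasmonic resonances of algebraic domains}\label{sec:alg}

\subsection{Polarization tensors and chords}

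For $\lambda$ outside the spectrum, the diagonal contracted generalized
polarization tensors are
$$
M^{cc}_{nn}(\lambda)=\int_{\p\Omega}\Re z^n\,
(\lambda I-\Ks)^{-1}[\p_\nu\Re z^n]\,d\sigma,\qquad z=x_1+ix_2,
$$
and $M^{ss}_{nn}(\lambda)$, defined with $\Im z^n$ in place of $\Re z^n$.
We write $m_{11}=M^{cc}_{11}$ and $m_{22}=M^{ss}_{11}$. The mixed entries,
which pair $\Re z^n$ with $\Im z^n$, vanish by parity for all our domains.

Give each boundary component a regular, counterclockwise,
$2\pi$-periodic parametrization $z(t)$. We \emph{represent} a density
$\varphi$ by $\psi(t)=\varphi(z(t))|z'(t)|$, so that
$\varphi\,d\sigma=\psi\,dt$. We have $\nu|z'|=-iz'$. By the
Cauchy--Riemann equations,
\begin{equation}\label{flux}
|z'|\,\p_\nu\Re z^n=\p_t\Im z(t)^n,\qquad
|z'|\,\p_\nu\Im z^n=-\p_t\Re z(t)^n .
\end{equation}

\begin{lem}\label{lem:chord}
Let $z$ and $w$ parametrize two boundary components, possibly the same.
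Suppose that
$$
z(t)-w(s)=a(t)\,b(s)\,c(t,s)\,\bigl(1-Q(t,s)\bigr),
$$
where $a,b,Q$ are smooth and periodic, $a$ and $b$ do not vanish,
$|Q|<1$, and $c$ is either $1$ or $e^{it}-e^{is}$. Then the block of
$\Ks$ from the curve $w$ to the curve $z$ acts on representatives of mean
zero by
$$
\psi\longmapsto\frac1{2\pi}\int_0^{2\pi}
\p_t\Im\log\bigl(1-Q(t,s)\bigr)\,\psi(s)\,ds .
$$
\end{lem}

\begin{proof}
For $x=z(t)\ne y=w(s)$,
$$
|z'(t)|\,\frac{\la x-y,\nu_x\ra}{|x-y|^2}
=\Re\frac{-iz'(t)}{z(t)-w(s)}=\p_t\arg\bigl(z(t)-w(s)\bigr).
$$
This is a sum over the four factors. The factor $b$ contributes $0$, and
$c$ contributes $0$ or $\frac12$, because
$e^{it}-e^{is}=2ie^{i(t+s)/2}\sin\frac{t-s}2$. The factor $a$ contributes
a function of $t$. None of these three terms depends on $s$, so they
integrate to zero against $\psi$.
\end{proof}

\subsection{The operator for domains of class $\mathcal Q$}

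Fix an integer $m\ge1$ and $r_0=e^{\rho_0}>0$. For real $\delta$ with
$0<m|\delta|<1$, put
$$
z(t)=r_0\bigl(e^{it}+\delta e^{-imt}\bigr).
$$
Summing a geometric progression gives
\begin{equation}\label{chord}
z(t)-z(s)=r_0(e^{it}-e^{is})(1-Q),\qquad
Q=\delta\sum_{\substack{j+k=m+1\\ j,k\ge1}}e^{-i(jt+ks)} .
\end{equation}
Since $|Q|\le m|\delta|<1$, the curve is simple and regular. It winds
once counterclockwise around $0$. The domains $\Omega$ so obtained form
the class $\mathcal Q$ of \cite{APRYZ}. From now on, constants in
$O(\cdot)$ may depend on $m$ and $r_0$.

Expand
$$
-\log(1-Q)=\sum_{p\ge1}\frac{Q^p}{p}=\sum_{j,k\ge1}b_{jk}\,e^{-i(jt+ks)}.
$$
The $b_{jk}$ are real and decay exponentially. They are symmetric because
$Q(t,s)=Q(s,t)$. The kernel in Lemma \ref{lem:chord} is therefore
$\frac1{2\pi}\sum j\,b_{jk}\cos(jt+ks)$. Set
$$
v_k^c=\frac{\cos kt}{|z'|},\qquad v_k^s=\frac{\sin kt}{|z'|},\qquad
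G_{jk}=\tfrac12\sqrt{jk}\;b_{jk},
$$
and let $V_c$ and $V_s$ be the closed spans of the $v^c_k$ and of the
$v^s_k$, so that $L^2_0(\p\Omega)=V_c\oplus V_s$. Integrating in $s$, we
find:
\begin{equation}\label{matrix}
\begin{gathered}
\Ks\text{ has the matrix }G\text{ on }V_c\text{ in the basis }\sqrt k\,v^c_k,\\
\text{and the matrix }-G\text{ on }V_s\text{ in the basis }\sqrt k\,v^s_k.
\end{gathered}
\end{equation}

Write $G=\sum_{p\ge1}G_p$, where $G_p$ comes from $Q^p/p$. It is
supported on the antidiagonal $j+k=p(m+1)$, where $\sqrt{jk}\le pm$.
The coefficients of $Q^p$ are at most $m^{p-1}|\delta|^p$ in modulus.
The norm on $\ell^2$ of an antidiagonal matrix is the largest modulus of
its entries, so
\begin{equation}\label{norm}
\|G_p\|\le\tfrac12(m|\delta|)^p,\qquad
\|NG_p\|\le p(m+1)\|G_p\|,
\end{equation}
where $N=\operatorname{diag}(1,2,3,\dots)$. Hence $G$ is compact and
self-adjoint on $\ell^2$, and $NG$ is bounded.

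An $L^2$ density has coordinates in $\ell^2$. Conversely, coordinates
$u$ with $Nu\in\ell^2$ give a density of $L^2$ norm $O(\|Nu\|)$. Thus $G$
maps $\ell^2$ to coordinates of $L^2$ densities, and for $\lambda\ne0$
the eigenvalue and resolvent equations may be solved in $\ell^2$.

\subsection{The spectrum for small $\delta$}

Let $e_1,e_2,\dots$ be the standard basis of $\ell^2$. For $1\le n\le m$,
put
$$
n'=m+1-n,\qquad \lambda_n=\frac\delta2\sqrt{nn'} .
$$
Then $G_1e_n=\lambda_ne_{n'}$ for $n\le m$, and $G_1e_n=0$ for $n>m$.
So $G_1$ has the eigenpairs
$$
\Bigl(\pm\lambda_n,\ \frac{e_n\pm e_{n'}}{\sqrt2}\Bigr)\quad\text{if }n<n',
\qquad(\lambda_n,\ e_n)\quad\text{if }n=n'.
$$
List them as $(\kappa_j,f_j)$, $1\le j\le m$. The $f_j$ are an orthonormal
basis of the span of $e_1,\dots,e_m$. The numbers $\kappa_j/\delta$ are
distinct, nonzero and independent of $\delta$. The remainder $R=G-G_1$
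satisfies
\begin{equation}\label{R}
\|R\|=O(\delta^2),\qquad \la Rf_j,f_l\ra=0\quad(j,l\le m),
\end{equation}
by \eqref{norm} and because its nonzero entries have row and column
indices adding up to more than $2m$.

Recall Weyl's inequality. If the positive eigenvalues of two compact
self-adjoint operators are listed in decreasing order, with multiplicity
and padded with zeros, then corresponding terms differ by at most the
norm of the difference of the operators. The same holds for the negative
eigenvalues, listed in increasing order. Hence, for small $\delta$, the
matrix $G$ has a real orthonormal eigenbasis $(u_l)$ with eigenvalues
$$
\mu_l=\kappa_l+O(\delta^2)\quad(l\le m),\qquad
\sup_{l>m}|\mu_l|=O(\delta^2).
$$
In particular, $|\mu_l-\kappa_j|$ is bounded below by a constant multiple
of $|\delta|$ whenever $j\le m$ and $l\ne j$. We now use twice the
identity
\begin{equation}\label{key}
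(\mu_l-\kappa_j)\,\la f_j,u_l\ra=\la Rf_j,u_l\ra\qquad(j\le m,\ l\ge1).
\end{equation}
Squaring it and summing over $l\ne j$ gives
$\sum_{l\ne j}\la f_j,u_l\ra^2=O(\delta^2)$. After a choice of sign,
$$
\la f_j,u_j\ra=1+O(\delta^2),\qquad \|u_j-f_j\|=O(\delta).
$$
For $l\le m$, the right side of \eqref{key} then equals
$\la Rf_j,u_l-f_l\ra=O(\delta^3)$, by \eqref{R}. Taking $l=j$ gives
$\mu_j=\kappa_j+O(\delta^3)$, and taking $l\ne j$ gives
$\la f_j,u_l\ra=O(\delta^2)$. Expanding $e_n$ in the $f_j$, we obtain
\begin{equation}\label{overlap}
\la e_n,u_l\ra=\la e_n,f_l\ra+O(\delta^2)\qquad(n,l\le m).
\end{equation}
Finally, apply $N$ to
$\mu_j(u_j-f_j)=G(u_j-f_j)+Rf_j+(\kappa_j-\mu_j)f_j$. By \eqref{norm},
$\|N(u_j-f_j)\|=O(\delta)$, so the eigenfunctions are also close in $L^2$.
We have proved the following form of
\cite[Theorems 2.2, 2.3 and Corollary 2.4]{APRYZ}.

\begin{thm}\label{thm:eig}
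Let $\delta$ be small and $1\le n\le(m+1)/2$. On $V_c$, the operator
$\Ks$ has simple eigenvalues $\pm\lambda_n+O(\delta^3)$, with
eigenfunctions
$$
\sqrt n\,v^c_n\pm\sqrt{n'}\,v^c_{n'}+O(\delta)\quad\text{in }L^2(\p\Omega).
$$
Only the upper sign occurs when $n=n'$. All its other eigenvalues on
$V_c$ are $O(\delta^2)$. The same holds on $V_s$, with $v^s$ in place of
$v^c$ and every eigenvalue multiplied by $-1$.
\end{thm}

\subsection{First- and second-order polarization tensors}

Let $n\in\{1,2\}$. Only $Q$ and $Q^2/2$ contribute to the first two
columns of $(b_{jk})$. Their nonzero entries are $b_{m,1}=\delta$,
$b_{2m,2}=\delta^2/2$ and, if $m\ge2$, $b_{m-1,2}=\delta$. Comparing with
$z(t)$ and $z(t)^2$, we see that
$$
r_0^{-n}z(t)^n=e^{int}+n\sum_{j\ge1}b_{jn}e^{-ijt}+\text{const}.
$$
By \eqref{flux}, the density $\p_\nu\Re z^n$ has coordinates
$r_0^n\sqrt n\,(I-2G)e_n$. The integral of $\Re z^n$ against the density
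of $V_c$ with coordinates $u$ is $\pi r_0^n\sqrt n\,\la(I+2G)e_n,u\ra$.
Therefore
\begin{equation}\label{exact}
M^{cc}_{nn}(\lambda)=\pi n r_0^{2n}\sum_{l}\frac{w_l}{\lambda-\mu_l},
\qquad w_l=(1-4\mu_l^2)\,\la e_n,u_l\ra^2 .
\end{equation}
For $\Im z^n$ the computation is the same on $V_s$, with $-G$ in place of
$G$. For small $\delta$ all $|\mu_l|<\frac12$, so $w_l\ge0$. Moreover, the
resonances are exactly the numbers $\pm\mu_l$ with $\la e_1,u_l\ra\ne0$,
and the weights $w_l$ for $n=1$ measure their strength.

Suppose $n\le m$. If $n\ne n'$, then $\la e_n,f_l\ra^2=\frac12$ for the
two indices with $\kappa_l=\pm\lambda_n$. By \eqref{overlap}, both
$\la e_n,u_l\ra^2$ and $w_l$ equal $\frac12+O(\delta^2)$ for these
indices. If $n=n'$, they equal $1+O(\delta^2)$ for the index with
$\kappa_l=\lambda_n$. Since $\sum_l\la e_n,u_l\ra^2=1$, the other weights
add up to $O(\delta^2)$. This proves the next theorem.

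\begin{thm}\label{thm:pt}
Let $n\in\{1,2\}$, $n\le m$, and let $\delta$ be small. If $m\ne2n-1$,
the expansion \eqref{exact} has two dominant poles
$\pm\lambda_n+O(\delta^3)$, each of weight $\frac12+O(\delta^2)$. If
$m=2n-1$, it has one dominant pole $\lambda_n+O(\delta^3)$, of weight
$1+O(\delta^2)$. In both cases the remaining weights are nonnegative with
sum $O(\delta^2)$, and $M^{ss}_{nn}(\lambda)=-M^{cc}_{nn}(-\lambda)$.

In particular, for each fixed $\lambda\ne0$, as $\delta\to0$,
\begin{align}
m_{11}&=\frac\pi2e^{2\rho_0}
\Bigl(\frac1{\lambda-\lambda_1}+\frac1{\lambda+\lambda_1}\Bigr)+O(\delta^2)
&&(m\ge2),\label{m11}\\
M^{cc}_{22}&=\pi e^{4\rho_0}
\Bigl(\frac1{\lambda-\lambda_2}+\frac1{\lambda+\lambda_2}\Bigr)+O(\delta^2)
&&(m\ge2,\ m\ne3),\label{m22}
\end{align}
where $\lambda_1=\frac\delta2\sqrt m$ and
$\lambda_2=\frac\delta2\sqrt{2(m-1)}$. For $m=3$, one has
$M^{cc}_{22}=2\pi e^{4\rho_0}/(\lambda-\delta)+O(\delta^2)$.
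\end{thm}

For the ellipse, $m=1$, no asymptotics are needed. There
$Q=\delta e^{-i(t+s)}$ and $G=\operatorname{diag}(\delta^k/2)$, so
\eqref{exact} reads
\begin{equation}\label{ellipse}
M^{cc}_{nn}(\lambda)=\pi nr_0^{2n}\,\frac{1-\delta^{2n}}{\lambda-\delta^n/2}
\qquad(n=1,2).
\end{equation}
Thus for every $m\ge1$, the poles of $m_{11}$ and $m_{22}$ have total
weight $O(\delta^2)$ outside the two resonances
$\pm\frac\delta2\sqrt m+O(\delta^3)$.

\begin{rem}
Formula \eqref{m11} is \cite[Theorem 2.5]{APRYZ}; by \eqref{ellipse}, it
requires $m\ge2$. The expansion of $M^{cc}_{22}$ in the arXiv version of
\cite{APRYZ} differs from \eqref{m22} by a factor
$(1-2\lambda_2)/(1+2\lambda_2)$. This factor arises because $\cos m\theta$
is written there for $\cos(m-1)\theta$ in the boundary values of
$\Re z^2$. The classification is unaffected.
\end{rem}

\subsection{Classification in the class $\mathcal Q$}

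Let $\beta_1$ and $\beta_2$ be dominant poles of $m_{11}$ and
$M^{cc}_{22}$ respectively. By Theorem \ref{thm:pt} and \eqref{ellipse},
$$
\beta_1^2=\frac{m\delta^2}4+O(\delta^4),\qquad
\beta_2^2=\frac{(m-1)\delta^2}2+O(\delta^4).
$$
Hence $\beta_1^2-\beta_2^2/2=\frac{\delta^2}4(1+O(\delta^2))$, which gives
the following.

\begin{cor}\label{cor:class}
For each $m\ge1$, as $\delta\to0$,
$$
m=\frac{\beta_1^2}{\beta_1^2-\beta_2^2/2}+O(\delta^2),\qquad
|\delta|=2\sqrt{\beta_1^2-\beta_2^2/2}+O(\delta^3).
$$
The residues of $m_{11}$ at its dominant poles add up to
$\pi e^{2\rho_0}(1+O(\delta^2))$.
\end{cor}

For small $\delta$, rounding recovers the integer $m$ exactly, and the
residues give the size. The sign of $\delta$ does not affect the shape:
changing it rotates $\Omega$ by $\pi/(m+1)$.

\section{Plasmonic resonances of two disks}\label{sec:disks}

\subsection{The chords of two circles}

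Let $\Omega=B_1\cup B_2$, where $B_1$ and $B_2$ have radius $r$ and
centers $-(r+\ep/2)$ and $r+\ep/2$, for any $\ep>0$. Define
$q=e^{-\xi_0}\in(0,1)$ and $\alpha$ by
\begin{equation}\label{q}
q+q^{-1}=2+\frac\ep r,\qquad
\alpha=\frac r2\,(q^{-1}-q)=\sqrt{\ep(r+\ep/4)},
\end{equation}
and put
\begin{equation}\label{param}
z(t)=\alpha\,\frac{1+qe^{it}}{1-qe^{it}}
=\alpha\Bigl(1+2\sum_{n\ge1}q^ne^{int}\Bigr).
\end{equation}
This is the image of the unit circle under a real M\"obius map with no
pole in the closed unit disk, and $z(\pi)=\ep/2$, $z(0)=\ep/2+2r$. So
$z(t)$ traces $\p B_2$ counterclockwise, and $-z(t)$ traces $\p B_1$
counterclockwise. Up to sign, the chords are
\begin{equation}\label{chords}
\begin{aligned}
z(t)-z(s)&=\frac{2\alpha q\,(e^{it}-e^{is})}{(1-qe^{it})(1-qe^{is})},\\
z(t)+z(s)&=\frac{2\alpha\,(1-q^2e^{i(t+s)})}{(1-qe^{it})(1-qe^{is})}.
\end{aligned}
\end{equation}

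\subsection{Spectral decomposition}

Apply Lemma \ref{lem:chord} to \eqref{chords}. The diagonal blocks have
$Q=0$ and vanish. Both off-diagonal blocks have $Q=q^2e^{i(t+s)}$, the
conjugate of the function $Q$ of the ellipse with $\delta=q^2$. They are
therefore minus the operator of that ellipse, with kernel
$-\frac1{2\pi}\sum_{n\ge1}q^{2n}\cos n(t+s)$. On pairs of representatives,
$$
\Ks(\psi_1,\psi_2)=(T\psi_2,T\psi_1),\qquad
Te^{int}=-\tfrac12q^{2|n|}e^{-int}\quad(n\ne0).
$$
Let $\Phi^\pm_n$ be the density represented by $(e^{-int},\mp e^{int})$,
for $n\ne0$. These pairs form an orthogonal basis of the mean-zero pairs
in $L^2(dt)^2$, and
$$
\Ks[\Phi_n^\pm]=\lambda^\pm_{\ep,n}\Phi^\pm_n,\qquad
\lambda^\pm_{\ep,n}=\pm\tfrac12q^{2|n|}.
$$
The bipolar angle $\theta$ of \cite{APRYZ} is $-t$ on $\p B_1$ and $t$ on
$\p B_2$. In that notation $\Phi_n^\pm=e^{in\theta}(h,\mp h)$, with
$h=1/|z'|=(\cosh\xi_0-\cos\theta)/\alpha$.

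The eigenfunctions are normalized in \cite{APRYZ} with the energy form
$$
\la\varphi,\chi\ra_{\mathcal H}=-\frac1{2\pi}\int_{\p\Omega}\int_{\p\Omega}
\log|x-y|\;\varphi(y)\overline{\chi(x)}\,d\sigma(y)\,d\sigma(x).
$$
We compute it from the moduli in \eqref{chords}. Factors depending on one
variable drop out, because both densities have mean zero on each circle.
What remains in the diagonal and off-diagonal blocks is, respectively,
$$
-\log|e^{it}-e^{is}|=\sum_{k\ge1}\frac{\cos k(t-s)}k,\qquad
-\log|1-q^2e^{i(t+s)}|=\sum_{k\ge1}\frac{q^{2k}\cos k(t+s)}k .
$$
Divided by $2\pi$, these kernels send $e^{int}$ to $e^{int}/(2|n|)$ and to
$q^{2|n|}e^{-int}/(2|n|)$. The block operator they form therefore
multiplies $(e^{-int},\mp e^{int})$ by $(1\mp q^{2|n|})/(2|n|)$. This pair
has squared norm $4\pi$ in $L^2(dt)^2$. So the $\Phi^\pm_n$ are also
$\mathcal H$-orthogonal, with
$\la\Phi_n^\pm,\Phi_n^\pm\ra_{\mathcal H}=2\pi(1\mp q^{2|n|})/|n|$.
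We obtain \cite[Theorem 3.2]{APRYZ}.

\begin{thm}\label{thm:disks}
The densities
$$
\Psi^\pm_n=\sqrt{\frac{|n|}{2\pi(1\mp e^{-2|n|\xi_0})}}\;\Phi^\pm_n,
\qquad n\ne0,
$$
form a complete $\mathcal H$-orthonormal system, and for
$\varphi\in L^2_0(\p\Omega)$,
$$
\Ks[\varphi]=\sum_{n\ne0}\frac12e^{-2|n|\xi_0}
\Bigl(\la\varphi,\Psi^+_n\ra_{\mathcal H}\Psi^+_n
-\la\varphi,\Psi^-_n\ra_{\mathcal H}\Psi^-_n\Bigr).
$$
\end{thm}

\subsection{The polarization tensor}

By \eqref{param} and \eqref{flux}, the boundary values of $x_1$ and the
representative of $\nu_1$ are, respectively,
$$
\alpha\Bigl(1+2\sum_{n\ge1}q^n\cos nt\Bigr)(-1,1)
\qquad\text{and}\qquad
2\alpha\sum_{n\ge1}nq^n\cos nt\;(-1,1).
$$
The pair $\cos nt\,(-1,1)$ represents $-\Re\Phi_n^+$, so it is an
eigenvector for $\frac12q^{2n}$. Its squared norm in $L^2(dt)^2$ is $2\pi$.
For $x_2$ and $\nu_2$, drop the constant term and replace cosines by
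sines. The pair $\sin nt\,(-1,1)$ represents $\Im\Phi^-_n$, with eigenvalue
$-\frac12q^{2n}$. Applying the resolvent and integrating term by term gives
\cite[Proposition 3.3]{APRYZ}, together with the second diagonal entry.

\begin{prop}\label{prop:disks}
For two disks,
$$
m_{11}=8\pi\alpha^2\sum_{n\ge1}
\frac{n\,e^{-2n\xi_0}}{\lambda-\frac12e^{-2n\xi_0}},\qquad
m_{22}=8\pi\alpha^2\sum_{n\ge1}
\frac{n\,e^{-2n\xi_0}}{\lambda+\frac12e^{-2n\xi_0}} .
$$
Each of the eigenvalues $\pm\frac12e^{-2n\xi_0}$, $n\ge1$, is a plasmonic
resonance.
\end{prop}

\subsection{Recovering the distance}

The largest resonance is $\lambda^+_{\ep,1}=q^2/2$. By \eqref{q}, it
determines the distance between two disks of known radius:
\begin{equation}\label{gap}
\ep=r\Bigl(\sqrt{2\lambda^+_{\ep,1}}
+\frac1{\sqrt{2\lambda^+_{\ep,1}}}-2\Bigr).
\end{equation}

\section{Concluding remarks}

Both reconstruction results follow from Lemma \ref{lem:chord} and the
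factorizations \eqref{chord} and \eqref{chords}. The argument also bounds
the total strength of the neglected resonances. An expansion at fixed
$\lambda$ cannot do this, since the right side of \eqref{m11} is simply
$\pi e^{2\rho_0}/\lambda+O(\delta^2)$. As in \cite{APRYZ}, the asymptotics
are for fixed $m$, and we claim no uniformity in $m$. We have not revisited
the numerical experiments of that paper or its appendix on the field in
the gap.

\begin{thebibliography}{99}

\bibitem{AC} H. Ammari and M. J. Colbrook, On the planar
Neumann--Poincar\'e inverse spectral problem, arXiv:2610.29661.

\bibitem{APRYZ} H. Ammari, M. Putinar, M. Ruiz, S. Yu and H. Zhang, Shape
reconstruction of nanoparticles from their associated plasmonic
resonances, J. Math. Pures Appl. 122 (2019), 23--48; arXiv:1602.05268.

\bibitem{BT} E. Bonnetier and F. Triki, Pointwise bounds on the gradient
and the spectrum of the Neumann--Poincar\'e operator: the case of 2 discs,
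Contemp. Math. 577 (2012).

\bibitem{CKL} D. Choi, J. Kim and M. Lim, Analytical shape recovery of a
conductivity inclusion based on Faber polynomials, arXiv:2001.05147.

\bibitem{Gaier} D. Gaier, \emph{Konstruktive Methoden der konformen
Abbildung}, Springer, Berlin, 1964.

\bibitem{JK1} Y.-G. Ji and H. Kang, Spectral properties of the
Neumann--Poincar\'e operator on rotationally symmetric domains in two
dimensions, arXiv:2201.08077.

\bibitem{JK2} Y.-G. Ji and H. Kang, Spectrum of the Neumann--Poincar\'e
operator and optimal estimates for transmission problems in presence of
two circular inclusions, arXiv:2105.06093.

\bibitem{JL} Y. Jung and M. Lim, A new series solution method for the
transmission problem, arXiv:1803.09458.

\bibitem{S57} M. Schiffer, The Fredholm eigen values of plane domains,
Pacific J. Math. 7 (1957), 1187--1225.

\bibitem{S81} M. Schiffer, Fredholm eigenvalues and Grunsky matrices,
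Ann. Polon. Math. 39 (1981), 149--164.

\end{thebibliography}

\end{document}
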